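\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\hil}{\mathcal H}
\newcommand{\Dee}{\mathcal D}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title[A triangular expansion in generalized eigenfunctions]{Expansion in generalized eigenfunctions via a triangular spectral representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A70; Secondary: 47B25, 05C63, 39A12, 81Q35.}

\begin{abstract}
Lenz and Teplyaev showed that every selfadjoint operator on a separable Hilbert space is diagonalized by an essentially unique direct integral whose fibers consist of generalized eigenfunctions. We give a short proof from the functional calculus and the Radon--Nikodym theorem. The eigenfunctions are constructed in triangular form, so that their series reduce to finite sums and their independence is immediate. The version for locally finite graphs, with its growth bound, is included.
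\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A selfadjoint operator with continuous spectrum has too few eigenvectors to expand an arbitrary vector. The classical remedy is to admit eigenfunctions outside the Hilbert space (see e.g.\ Gelfand / Kostyuchenko \cite{GK}, the monograph \cite{Ber}, or Poerschke / Stolz / Weidmann \cite{PSW}).

We are concerned with the following strong form of such an expansion. Let $L$ be selfadjoint on a separable Hilbert space $\hil$ and let $\varSigma$ be its spectrum. One asks for Hilbert spaces $\hil_\lambda$ of generalized eigenfunctions with eigenvalue $\lambda$ and for a unitary map $W$ from $\hil$ onto $\int_\varSigma^\oplus \hil_\lambda\, d\mu(\lambda)$ such that
$$\Phi(L) f=\int_\varSigma \Phi(\lambda)\, Wf(\lambda)\, d\mu(\lambda),\qquad
\|\Phi(L)f\|^2=\int_\varSigma |\Phi(\lambda)|^2\,\|Wf(\lambda)\|_\lambda^2\, d\mu(\lambda),$$
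the first formula being understood weakly. Answering a question from \cite{ST}, Lenz / Teplyaev \cite{LT} proved that such an expansion always exists and is essentially unique. Their eigenfunctions are linear functionals on a prescribed dense subspace $\Dee$ with a countable algebraic basis $e_1,e_2,\ldots$. The purpose of this note is to give a simpler proof of their theorem.

The proof in \cite{LT} takes eigenfunctions $\varphi_j(\lambda)$ from the expansion theorem of \cite{PSW}, which uses an ordered spectral representation and a Hilbert--Schmidt rigging, and declares them to be an orthonormal basis of $\hil_\lambda$. The work lies in justifying this. For almost every $\lambda$, the series $\sum_j a_j\varphi_j(\lambda)$ must converge for all square summable $(a_j)$, and it must not vanish unless all $a_j$ do. The second point is obtained from a measurable choice of vectors in a family of orthogonal complements and the inversion formula of \cite{PSW}.

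Our observation is that both points disappear if the spectral representation is adapted to $\Dee$. We split $\hil$ into cyclic subspaces in the textbook way \cite[Chapter 3]{Tes}, but start from the basis $e_1,e_2,\ldots$ of $\Dee$. The resulting eigenfunctions satisfy
$$(\varphi_j(\lambda),e_k)=0\quad\text{for } k<j,\qquad (\varphi_j(\lambda),e_j)>0 .$$
So $\sum_j a_j\varphi_j(\lambda)$ is a finite sum on each $e_k$. If $a_k$ is its first nonzero coefficient, it does not vanish on $e_k$. No rigging, multiplicity theory, measurable selection or earlier expansion theorem is needed, and fibers of varying dimension require no extra care.

Apart from \cite{LT}, the closest work known to us is that of Hyt\"onen / Pellonp\"a\"a / Ylinen \cite{HPY}. They already work with a countable algebraic basis, avoid nuclear spaces and obtain finite sums. They do so by a Gram--Schmidt procedure carried out measurably in every fiber, whereas we orthogonalize only once, in $\hil$. Reading off eigenfunctions from a cyclic decomposition is classical (see \cite[Section 2]{GG}). The device of declaring them orthonormal is taken from \cite{LT}. Our arguments for uniqueness, for growth and for the passage to graphs are also adapted from there.

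Section \ref{Locally} states the result for operators on discrete spaces. Section \ref{general} contains the abstract theorem and its proof. In Section \ref{growth} we derive a growth estimate, and in Section \ref{Getting} we deduce the discrete result. Two appendices fix the terminology on direct integrals and discuss the meaning of uniqueness.

Inner products and pairings are antilinear in their first entry. Measures on $\RR$ are $\sigma$-finite Borel measures, and $\Phi,\Psi$ always denote bounded Borel functions on $\varSigma$.

\section{The expansion for locally finite operators}\label{Locally}

In this section we state the theorem for a class of operators containing the Laplacians on locally finite graphs.

Let $V$ be a finite or countable set and $m:V\to(0,\infty)$. Write $C(V)$ for the complex functions on $V$ and $C_c(V)$ for those with finite support. The formula
$$(\varphi,v)_m:=\sum_{x\in V}\overline{\varphi(x)}\,v(x)\,m(x)$$
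defines both a pairing of $C(V)$ with $C_c(V)$ and the inner product of $\ell^2(V,m)$. An operator $L$ on $\ell^2(V,m)$ is \textit{locally finite} if its domain contains $C_c(V)$ and it is a restriction of an operator
$$\widetilde L:C(V)\to C(V),\qquad \widetilde L\varphi(x)=\sum_{y\in V} l(x,y)\varphi(y)m(y),$$
with $l(x,\cdot)\in C_c(V)$ for every $x$. The \textit{generalized eigenfunctions} of $L$ with eigenvalue $\lambda$ are the solutions $\varphi\in C(V)$ of $\widetilde L\varphi=\lambda\varphi$. For $\omega:V\to[0,\infty)$ put
$$C_\omega(V):=\{\varphi\in C(V):\omega\varphi\in\ell^2(V,m)\}.$$

\begin{theorem}[{\cite[Theorem 1]{LT}}]\label{main-concrete}
Let $L$ be a locally finite selfadjoint operator on $\ell^2(V,m)$ with spectrum $\varSigma$. There are a measure $\mu$ on $\varSigma$, a measurable family of Hilbert spaces $(\hil_\lambda)_{\lambda\in\varSigma}$, a unitary map $W:\ell^2(V,m)\to\int_\varSigma^\oplus\hil_\lambda\,d\mu(\lambda)$ and linear maps $W_\lambda:C_c(V)\to\hil_\lambda$ with the following properties.
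\begin{itemize}
\item Every $\hil_\lambda$ is a vector space of generalized eigenfunctions with eigenvalue $\lambda$.
\item For all $f\in\ell^2(V,m)$, $v\in C_c(V)$ and all $\Phi$,
$$\langle\Phi(L)f,v\rangle=\int_\varSigma(\Phi(\lambda)Wf(\lambda),v)_m\,d\mu(\lambda).$$
\item For each $v\in C_c(V)$ we have $Wv(\lambda)=W_\lambda v$ for $\mu$-almost every $\lambda$.
\item $W\Phi(L)W^{-1}$ is multiplication by $\Phi$, for all $\Phi$.
\end{itemize}
Given $\mu$, these properties determine the $\hil_\lambda$ almost everywhere, in the sense made precise in Theorem \ref{main-abstract}. Moreover, if $\omega:V\to[0,\infty)$ satisfies $\sum_x\omega(x)^2<\infty$, then $\hil_\lambda\subset C_\omega(V)$ for $\mu$-almost every $\lambda$.
\end{theorem}

The proof is given in Section \ref{Getting}.

\section{The abstract expansion theorem}\label{general}

In this section we prove the main result. We use only the bounded Borel functional calculus, the scalar Radon--Nikodym theorem and the definition of a direct integral (Appendix \ref{Direct}).

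Let $L$ be selfadjoint on a separable Hilbert space $\hil$, with domain $D(L)$ and spectrum $\varSigma$. A \textit{spectral measure} of $L$ is a measure $\mu$ whose null sets are exactly the Borel sets $A$ with $1_A(L)=0$. An example is $\mu(A)=\sum_n2^{-n}\|1_A(L)b_n\|^2$ for an orthonormal basis $(b_n)$. A \textit{direct integral decomposition} of $L$ with respect to $\mu$ consists of a measurable family $(\hil_\lambda)_{\lambda\in\varSigma}$ and a unitary map $W:\hil\to\int_\varSigma^\oplus\hil_\lambda\,d\mu(\lambda)$ which turns each $\Phi(L)$ into multiplication by $\Phi$.

For a subspace $\Dee$ of $\hil$ let $\Dee^*$ be the space of all linear functionals on $\Dee$. We write $(\varphi,v):=\varphi(v)$ and let scalars act on $\Dee^*$ by $(\alpha\varphi,v):=\overline\alpha\,(\varphi,v)$. We call $\varphi\in\Dee^*$ a \textit{$\Dee$-eigenfunction} with eigenvalue $\lambda\in\RR$ if
$$(\varphi,Lu)=\lambda(\varphi,u)\qquad\text{for all } u\in\Dee_L:=\{u\in\Dee\cap D(L):Lu\in\Dee\}.$$
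A Hilbert space which is a linear subspace of $\Dee^*$ has \textit{continuous evaluations} if $\varphi\mapsto(\varphi,v)$ is continuous on it for every $v\in\Dee$.

\begin{theorem}[{\cite[Theorem 2]{LT}}]\label{main-abstract}
Let $\mu$ be a spectral measure of $L$ and let $\Dee$ be a dense subspace of $\hil$ with a countable algebraic basis. Then $L$ has a direct integral decomposition $(W,(\hil_\lambda))$ with respect to $\mu$ such that:
\begin{itemize}
\item[(E1)] Every $\hil_\lambda$ is a linear subspace of the $\Dee$-eigenfunctions with eigenvalue $\lambda$.
\item[(E2)] For all $f\in\hil$, $v\in\Dee$ and all $\Phi$,
$$\langle\Phi(L)f,v\rangle=\int_\varSigma(\Phi(\lambda)Wf(\lambda),v)\,d\mu(\lambda).$$
\end{itemize}
The fibers can be taken to have continuous evaluations. The decomposition is unique up to null sets. That is, any two decompositions $(W^{(r)},(\hil^{(r)}_\lambda))$, $r=1,2$, with \textup{(E1)} and \textup{(E2)} are related as follows.
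\begin{itemize}
\item[(U1)] For each $f\in\hil$ we have $W^{(1)}f=W^{(2)}f$ almost everywhere. For almost every $\lambda$, the spaces $\hil^{(1)}_\lambda$ and $\hil^{(2)}_\lambda$ are completions of one and the same inner product space of $\Dee$-eigenfunctions.
\item[(U2)] If the fibers of both have continuous evaluations, then for almost every $\lambda$ they are equal as subsets of $\Dee^*$ and carry the same inner product.
\end{itemize}
\end{theorem}

\noindent\textbf{Remarks.} (a) The uniqueness proof in \cite{LT} establishes (U1), which identifies the fibers canonically. We add (U2) to obtain equality of sets. Its hypothesis is the usual requirement on a Hilbert space of functions, and Appendix \ref{Meaning} shows that it cannot simply be omitted.

(b) Our convention that $\mu$ is $\sigma$-finite loses nothing. If a decomposition with respect to a spectral measure $\mu$ exists at all, then $\sum_n2^{-n}\|Wb_n(\lambda)\|_\lambda^2$ is integrable, and its zero set $A$ is null because $1_A(L)=0$.

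\medskip

The construction will also give the following.

\begin{coro}\label{cor}
For the decomposition constructed below there are linear maps $W_\lambda:\Dee\to\hil_\lambda$ with dense range such that, for each $v\in\Dee$, we have $Wv(\lambda)=W_\lambda v$ almost everywhere and
\begin{equation}\label{reproducing}
(\varphi,v)=\langle\varphi,W_\lambda v\rangle_\lambda\qquad\text{for all }\lambda\in\varSigma,\ \varphi\in\hil_\lambda .
\end{equation}
\end{coro}

We now come to the \textit{Proof of Theorem \ref{main-abstract}}. Fix an algebraic basis $(e_k)_{k\in J}$ of $\Dee$, where $J=\NN$ or $J=\{1,\ldots,N\}$.

\medskip

\noindent\textit{Uniqueness.} For $f,g\in\hil$, $k\in J$ and every Borel set $A\subset\varSigma$ we have
$$\int_A(W^{(r)}f(\lambda),e_k)\,d\mu=\langle1_A(L)f,e_k\rangle,\qquad
\int_A\langle W^{(r)}f(\lambda),W^{(r)}g(\lambda)\rangle^{(r)}_\lambda\,d\mu=\langle1_A(L)f,g\rangle .$$
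The right hand sides do not depend on $r$. Hence, almost everywhere, neither do the integrands. Since $J$ is countable, this gives $W^{(1)}f=W^{(2)}f$ almost everywhere.

Each of the two measurable families has a square integrable fundamental sequence (Appendix \ref{Direct}). Let $(f_n)$ list the preimages in $\hil$ of the members of both sequences. For $\lambda$ outside a single null set, the vectors $W^{(1)}f_n(\lambda)=W^{(2)}f_n(\lambda)$ then span a dense subspace of both fibers, on which the two inner products agree. This is (U1).

The identity of this subspace extends to a unitary map $I_\lambda:\hil^{(1)}_\lambda\to\hil^{(2)}_\lambda$. If evaluations are continuous, the equality $(I_\lambda\varphi,v)=(\varphi,v)$, $v\in\Dee$, passes from the subspace to all $\varphi\in\hil^{(1)}_\lambda$. Thus $I_\lambda\varphi=\varphi$, which is (U2).

\medskip

\noindent\textit{Existence.} The first step is a spectral representation in which the basis $(e_k)$ is triangular.

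\begin{lemma}\label{triangular}
There are Borel sets $S_j\subset\varSigma$, $j\in J$, and a unitary map $U=(U_j):\hil\to\bigoplus_{j\in J}L^2(S_j,\mu)$ such that
\begin{gather}
U_j\Phi(L)f=\Phi\cdot U_jf\qquad\text{for all $f\in\hil$ and all $\Phi$},\label{intertwine}\\
U_je_k=0\ \text{ for } k<j,\qquad U_je_j>0\ \text{ on } S_j.\label{echelon}
\end{gather}
\end{lemma}

\begin{proof}
For $g\in\hil$ let $Z(g)$ be the closure of the space of all $\Phi(L)g$. It is invariant under every $\Phi(L)$, and so is its orthogonal complement, as $\Phi(L)^*=\overline\Phi(L)$. Define $g_k$ recursively as the component of $e_k$ orthogonal to $Z(g_1),\ldots,Z(g_{k-1})$; it may be zero. By invariance the spaces $Z(g_j)$ are mutually orthogonal, and by definition
\begin{equation}\label{gram}
e_k-g_k\in Z(g_1)\oplus\cdots\oplus Z(g_{k-1}).
\end{equation}
So $\bigoplus_jZ(g_j)$ contains $\Dee$ and therefore equals $\hil$.

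The finite measure $A\mapsto\|1_A(L)g_j\|^2$ vanishes on $\mu$-null sets, so it has a density $h_j:\varSigma\to[0,\infty)$. Put $S_j:=\{h_j>0\}$. We have $\|\Phi(L)g_j\|^2=\int|\Phi|^2h_j\,d\mu$, and bounded functions are dense in $L^2(h_j\,d\mu)$. Hence
$$\Phi(L)g_j\mapsto\Phi\sqrt{h_j}$$
extends to a unitary map from $Z(g_j)$ onto $L^2(S_j,\mu)$. Let $U$ be the direct sum of these maps. Then \eqref{intertwine} holds for all vectors $f=\Psi(L)g_k$, hence for all $f$. Finally, \eqref{gram} gives $U_je_k=0$ for $k<j$ and $U_je_j=U_jg_j=\sqrt{h_j}$.
\end{proof}

In the second step we take the rows of the triangular matrix $(U_je_k(\lambda))_{j,k}$ as eigenfunctions. Choose Borel representatives of the $U_je_k$ for which \eqref{echelon} holds at every point of $S_j$. For $\lambda\in S_j$ define $\varphi_j(\lambda)\in\Dee^*$ by $(\varphi_j(\lambda),e_k):=U_je_k(\lambda)$, $k\in J$. By linearity, each $v\in\Dee$ satisfies
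\begin{equation}\label{row}
(\varphi_j(\lambda),v)=U_jv(\lambda)\qquad\text{for almost every }\lambda\in S_j .
\end{equation}

\medskip

\textit{Claim 1.} After removal of a null set from each $S_j$, every $\varphi_j(\lambda)$ is a $\Dee$-eigenfunction with eigenvalue $\lambda$.

\smallskip

Proof. Let $u\in\Dee_L$. Taking $\Phi(\lambda)=(\lambda+i)^{-1}$ and $f=(L+i)u$ in \eqref{intertwine}, we find $U_jLu(\lambda)=\lambda\,U_ju(\lambda)$ almost everywhere. By \eqref{row},
$$(\varphi_j(\lambda),Lu)=\lambda(\varphi_j(\lambda),u)$$
for almost every $\lambda\in S_j$. The subspace $\Dee_L$ of $\Dee$ has a countable basis. Remove the exceptional sets of its basis vectors from $S_j$. Then the equation holds for all $u\in\Dee_L$ by linearity, and $U$ is unaffected.

\medskip

For $\lambda\in\varSigma$ put $J_\lambda:=\{j\in J:\lambda\in S_j\}$.

\medskip

\textit{Claim 2.} For every $\lambda\in\varSigma$ and arbitrary numbers $a_j$, the series $\sum_{j\in J_\lambda}a_j\varphi_j(\lambda)$ defines a $\Dee$-eigenfunction with eigenvalue $\lambda$. It is zero only if all $a_j$ are zero.

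\smallskip

Proof. By \eqref{echelon}, only the terms with $j\le k$ contribute on $e_k$. So the series is a finite sum on each $v\in\Dee$, and Claim 1 applies term by term. If $k\in J_\lambda$ is the smallest index with $a_k\ne0$, the value on $e_k$ is $\overline{a_k}\,U_ke_k(\lambda)\neq0$.

\medskip

By Claim 2,
$$\hil_\lambda:=\Big\{\sum_{j\in J_\lambda}a_j\varphi_j(\lambda):(a_j)\in\ell^2(J_\lambda)\Big\}$$
satisfies (E1) and inherits a Hilbert space structure from $\ell^2(J_\lambda)$. (It is $\{0\}$ if $J_\lambda$ is empty.) The $\varphi_j$, extended by zero outside $S_j$, form a fundamental sequence, since $\langle\varphi_j(\lambda),\varphi_k(\lambda)\rangle_\lambda=\delta_{jk}1_{S_j}(\lambda)$. A section $w=\sum_ja_j\varphi_j$ is measurable exactly if all $a_j:S_j\to\CC$ are, and then $\int_\varSigma\|w(\lambda)\|_\lambda^2\,d\mu=\sum_j\int_{S_j}|a_j|^2\,d\mu$. So the direct integral of the $\hil_\lambda$ is just $\bigoplus_jL^2(S_j,\mu)$, and Lemma \ref{triangular} says that
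$$Wf(\lambda):=\sum_{j\in J_\lambda}U_jf(\lambda)\,\varphi_j(\lambda)$$
is a direct integral decomposition of $L$.

For $v\in\Dee$ define $W_\lambda v$ as the finite sum $\sum_{j\in J_\lambda}(\varphi_j(\lambda),v)\,\varphi_j(\lambda)$. By \eqref{row} it equals $Wv(\lambda)$ almost everywhere. For $\varphi=\sum_ja_j\varphi_j(\lambda)\in\hil_\lambda$, both sides of \eqref{reproducing} are $\sum_j\overline{a_j}\,(\varphi_j(\lambda),v)$. Hence \eqref{reproducing} holds. It shows that evaluations are continuous and that only $\varphi=0$ is orthogonal to $W_\lambda\Dee$. It also gives (E2):
$$\langle\Phi(L)f,v\rangle=\int_\varSigma\langle\Phi(\lambda)Wf(\lambda),W_\lambda v\rangle_\lambda\,d\mu(\lambda)=\int_\varSigma(\Phi(\lambda)Wf(\lambda),v)\,d\mu(\lambda).$$
Theorem \ref{main-abstract} and Corollary \ref{cor} are proved. \qed

\medskip

\noindent\textbf{Remarks.} We compare the proof with the two earlier constructions.

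(a) In the ordered representation used in \cite{LT,PSW}, the sets corresponding to our $S_j$ decrease with $j$, while the cyclic vectors are unrelated to $\Dee$. We give up the ordering, which the theorem does not require, and gain \eqref{echelon}. Our Claim 2 replaces both Claim 1 and Claim 2 of \cite{LT}.

(b) The construction in \cite[Sections 3--5]{HPY} applies more generally to measures with values in positive sesquilinear forms. It selects densities which are positive forms at every point, orthogonalizes the basis measurably with respect to each form, proves a density statement in the resulting direct integral, and concludes by uniqueness of minimal dilations. For a selfadjoint operator, Lemma \ref{triangular} takes the place of these four steps.

\section{A growth estimate for the generalized eigenfunctions}\label{growth}

In this section we bound all elements of the fibers constructed above.

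\begin{prop}\label{bound}
Let $(v_n)$ be a countable family in $\Dee$ with $\sum_n\|v_n\|^2<\infty$. For $\mu$-almost every $\lambda$ there is $C_\lambda<\infty$ with
$$\sum_n|(\varphi,v_n)|^2\le C_\lambda\|\varphi\|_\lambda^2\qquad\text{for all }\varphi\in\hil_\lambda .$$
\end{prop}

\begin{proof}
By \eqref{reproducing} and the Cauchy--Schwarz inequality we may take $C_\lambda:=\sum_n\|W_\lambda v_n\|_\lambda^2$ wherever this is finite. It is finite almost everywhere, since its integral is $\sum_n\|v_n\|^2$.
\end{proof}

\section{Return to locally finite operators -- Proof of Theorem \ref{main-concrete}}\label{Getting}

In this section $L$ is as in Theorem \ref{main-concrete}. We take $\Dee=C_c(V)$, with the indicator functions $\delta_x$, $x\in V$, as basis. The pairing $(\cdot,\cdot)_m$ identifies $\Dee^*$ linearly with $C(V)$, and the evaluations become point evaluations and their linear combinations.

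\begin{lemma}\label{solutions}
A function $\varphi\in C(V)$ is a $C_c(V)$-eigenfunction with eigenvalue $\lambda\in\RR$ if and only if $\widetilde L\varphi=\lambda\varphi$.
\end{lemma}

\begin{proof}
We have $L\delta_y(x)=l(x,y)m(y)$, so symmetry of $L$ gives $l(x,y)=\overline{l(y,x)}$. Hence $L\delta_y$ has finite support and $\Dee_L=C_c(V)$. The assertion now follows from
$$(\varphi,(L-\lambda)\delta_y)_m=m(y)\,\overline{(\widetilde L\varphi-\lambda\varphi)(y)},\qquad y\in V.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-concrete}]
Let $\mu$ be any spectral measure of $L$. Theorem \ref{main-abstract}, Corollary \ref{cor} and Lemma \ref{solutions} give the four listed properties and uniqueness. For the last assertion apply Proposition \ref{bound} to $v_x:=\omega(x)m(x)^{-1/2}\delta_x$, $x\in V$. These vectors satisfy $\|v_x\|^2=\omega(x)^2$ and $|(\varphi,v_x)_m|^2=\omega(x)^2|\varphi(x)|^2m(x)$.
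\end{proof}

\noindent\textbf{Remark.} If $V=\{x_1,x_2,\ldots\}$ and $e_k=\delta_{x_k}$, then $\varphi_j(\lambda)$ is a solution of the difference equation which vanishes at $x_1,\ldots,x_{j-1}$ and is positive at $x_j$.

\appendix

\section{Terminology on direct integrals}\label{Direct}

We use the same definitions as \cite{LT}; see \cite{Dix} for background.

A \textit{section} of a family of Hilbert spaces $(\hil_\lambda,\langle\cdot,\cdot\rangle_\lambda)_{\lambda\in\varSigma}$ is a function $w$ with $w(\lambda)\in\hil_\lambda$. The family is \textit{measurable} if it comes with a \textit{fundamental sequence}. This is a countable set of sections $w_n$ whose values span a dense subspace of each $\hil_\lambda$ and for which all functions $\langle w_n(\lambda),w_k(\lambda)\rangle_\lambda$ are measurable. A section $w$ is \textit{measurable} if all functions $\langle w(\lambda),w_n(\lambda)\rangle_\lambda$ are. The \textit{direct integral} $\int_\varSigma^\oplus\hil_\lambda\,d\mu(\lambda)$ is the Hilbert space of measurable sections with
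$$\|w\|^2:=\int_\varSigma\|w(\lambda)\|^2_\lambda\,d\mu(\lambda)<\infty,$$
modulo equality almost everywhere.

The fundamental sequence may be assumed square integrable. Indeed, by $\sigma$-finiteness there is a strictly positive $p\in L^2(\varSigma,\mu)$, and multiplying $w_n(\lambda)$ by $p(\lambda)/(1+\|w_n(\lambda)\|_\lambda)$ changes neither the spans nor the measurable sections.

\section{On the meaning of uniqueness}\label{Meaning}

This appendix is not used in the proofs. Assuming the continuum hypothesis, we give two decompositions with (E1) and (E2) whose fibers differ as sets for every $\lambda$. So (U2) without its hypothesis cannot be proved from the usual axioms of set theory, provided these are consistent.

Let $L$ be multiplication by the variable on $L^2([0,1];\ell^2(\NN))$ and let $\mu$ be Lebesgue measure on $[0,1]$. Let $\Dee$ be spanned by the functions $q\,\delta_j$, where $q$ is a polynomial and $j\in\NN$. The $\Dee$-eigenfunctions with eigenvalue $\lambda$ correspond to arbitrary sequences $a\in\CC^\NN$ via $(a,q\,\delta_j)=\overline{a_j}\,q(\lambda)$. One decomposition is given by $\hil_\lambda=\ell^2$ and $Wf(\lambda)=f(\lambda)$.

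List the points of $[0,1]$ as $(\lambda_\alpha)$, without repetition, and the Borel maps $[0,1]\to\ell^2$ as $(f_\alpha)$, where $\alpha$ runs through the countable ordinals. The algebraic dimension of $\ell^2$ is uncountable. So for $\lambda=\lambda_\alpha$ there is a nonzero linear functional $\tau_\lambda$ on $\ell^2$, not necessarily continuous, which annihilates $f_\beta(\lambda)$ for all $\beta\le\alpha$. The map
$$T_\lambda:\ell^2\to\CC^\NN,\qquad T_\lambda a:=a+\tau_\lambda(a)\,(1,1,1,\ldots),$$
is injective, and its range $\hil'_\lambda$ is not contained in $\ell^2$. Transport the inner product and the fundamental sequence by $T_\lambda$ and put $W'f(\lambda):=T_\lambda f(\lambda)$. This is a direct integral decomposition with (E1). For each Borel map $f$ we have $T_\lambda f(\lambda)=f(\lambda)$ outside a countable set, so (E2) holds as well.

\end{document}
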